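\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\amo{\operatorname{AMO}}
\newcommand\exone{\operatorname{EO}}
\newcommand\var{\operatorname{var}}
\newcommand\lit{\operatorname{lit}}
\newcommand\W{\mathcal{W}}
\renewcommand\phi{\varphi}

\title{Matching Lower Bounds on CNF Encodings of the At-Most-One Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ``at most one'' constraint on $n$ boolean variables has a CNF encoding with $2n+2\sqrt{2n}+O(n^{1/3})$ clauses, while the best lower bound so far was $2n+\sqrt{n+1}-2$. We prove that every encoding has at least $2n+2\sqrt{2n}-8$ clauses, which determines the second-order term. The bound does not assume propagation completeness, and it also applies to the ``exactly one'' constraint. For 2-CNF encodings we prove that the minimum size is $2n+4\sqrt n+\Theta(n^{1/4})$, matching Chen's product encoding. Consequently, for large $n$ no smallest propagation complete encoding of the constraint is a 2-CNF formula. This answers a question of Ku\v{c}era, Savick\'y and Vorel.
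\end{abstract}

\section{Introduction}

The ``at most one'' constraint forbids any two of the variables $x_1,\dots,x_n$ to be true together. Writing it directly in conjunctive normal form (CNF) takes $\binom n2$ clauses, but auxiliary variables bring the size down to linear. A simplified version of the sequential encoding~\cite{Sinz} has $3n-6$ clauses, and the product encoding of Chen~\cite{Chen} has $2n+4\sqrt n+O(n^{1/4})$. Both are 2-CNF formulas. Both are also propagation complete, which means that unit propagation finds all consequences of a partial assignment of the inputs. Chen conjectured that his encoding is the smallest possible.

Ku\v{c}era, Savick\'y and Vorel~\cite{KSV} proved that for $n\ge9$ a propagation complete encoding needs $2n+\sqrt n-2$ clauses and a 2-CNF encoding needs $2n+2\sqrt n-3$. They asked whether a monotone or anti-monotone 2-CNF function always has a smallest propagation complete encoding in 2-CNF. Recently, Krapivin, Przybocki and Subercaseaux~\cite{KPS} refuted Chen's conjecture. Their multipartite encoding is a propagation complete 3-CNF formula with $2n+2\sqrt{2n}+O(n^{1/3})$ clauses. They also proved the lower bound $2n+\sqrt{n+1}-2$ for arbitrary encodings and $n\ge8$. This left the coefficient of $\sqrt n$ between $1$ and $2\sqrt2$ in general, and between $2$ and $4$ for 2-CNF.

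We close both gaps. Every encoding has at least $2n+2\sqrt{2n}-8$ clauses, so the multipartite encoding is optimal in its first two terms. Every 2-CNF encoding has at least $2n+4\sqrt n+\Omega(n^{1/4})$ clauses, so Chen's conjecture holds for 2-CNF up to the constant in the third term. Since $4>2\sqrt2$, the question from~\cite{KSV} has a negative answer.

As in~\cite{KSV,KPS}, we first reduce to encodings in regular form, whose inputs can be viewed as the edges of a graph. The new step is to count the clauses in two parts: one clause for each auxiliary variable, and the excess of clauses over auxiliary variables. Such an excess is called deficiency. Its study goes back to Tarsi's lemma~\cite{AL}, and we borrow the reductions that Szeider~\cite{Szeider} used for formulas of bounded maximum deficiency (see also~\cite{FKS}). We show that the deficiency of an encoding in regular form is at least $2n$ plus the average degree of its graph, up to an additive constant.

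Section~\ref{sec:results} states the results and Section~\ref{sec:aux} collects known tools. Section~\ref{sec:regular} gives the reduction to regular form, and Section~\ref{sec:def} proves the inequality for deficiency. We apply it to general encodings in Section~\ref{sec:general} and to 2-CNF encodings in Section~\ref{sec:two}. Sections~\ref{sec:further} and~\ref{sec:conclusion} contain open problems and a summary.

\section{Definitions and Results}\label{sec:results}

\subsection{CNF Encodings}

A \emph{clause} is a set of literals without a complementary pair, read as a disjunction. A \emph{formula} is a set of clauses, read as a conjunction, and its \emph{size} $|F|$ is the number of clauses. In a \emph{2-CNF formula} each clause has at most two literals. A \emph{model} is a satisfying assignment. We write $\var(\cdot)$ for the variable of a literal or the set of variables of a formula, and $\lit(Y)$ for the set of literals on the variables in $Y$. For a consistent set of literals $\rho$, the \emph{restriction} $F(\rho)$ is obtained by deleting the clauses that meet $\rho$ and removing the negations of the literals of $\rho$ from the remaining clauses.

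The function $\amo_n(x_1,\dots,x_n)$ is true when at most one argument is true, and $\exone_n$ is true when exactly one is. A formula $\phi(\mathbf x,\mathbf y)$ is an \emph{encoding} of $f(\mathbf x)$ if $f(\mathbf x)\equiv\exists\mathbf y\,\phi(\mathbf x,\mathbf y)$. The variables $\mathbf x$ are the \emph{inputs}, and the other variables occurring in $\phi$ are \emph{auxiliary}. The encoding is \emph{propagation complete} (PC) if, whenever input literals satisfy $f\wedge g_1\wedge\dots\wedge g_p\models h$, unit propagation derives $h$ or a contradiction from $\phi\wedge g_1\wedge\dots\wedge g_p$.

\subsection{Weak Encodings}

Our lower bounds use only two properties of an encoding.

\begin{definition}
A formula $\phi$ is a \emph{weak encoding} with inputs $x_1,\dots,x_n$ if
\begin{enumerate}[label=(W\arabic*)]
\item $\phi\wedge x_i$ is satisfiable for every $i$, and
\item $\phi\wedge x_i\wedge x_j$ is unsatisfiable for all $i\ne j$.
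\end{enumerate}
Let $\W(n)$ be the minimum size of a weak encoding with $n$ inputs, and let $\W_2(n)$ be the minimum among 2-CNF formulas.
\end{definition}

Every encoding of $\amo_n$ or $\exone_n$ is a weak encoding, and so is every P-encoding in the sense of~\cite{KSV}. Given a weak encoding, we fix for each $i$ a model $\alpha_i$ of $\phi\wedge x_i$ and call it the \emph{witness} of $x_i$. By (W2), all the other inputs are false in $\alpha_i$.

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for every $n\ge1$:
\begin{enumerate}
\item $\W(n)\ge 2n+2\sqrt{2n}-8$.
\item $\W_2(n)\ge 2n+4\sqrt n-13$.
\item $\W_2(n)\ge 2n+4\sqrt n+\frac1{300}n^{1/4}-c$.
\end{enumerate}
\end{theorem}

The first bound exceeds the one in~\cite{KPS} for all $n\ge12$. Together with the constructions recalled in Section~\ref{sec:upper}, the theorem gives the following.

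\begin{corollary}
The minimum size of an encoding of $\amo_n$ or $\exone_n$, with or without the requirement of propagation completeness, is $2n+2\sqrt{2n}+O(n^{1/3})$. The minimum size of a 2-CNF encoding of $\amo_n$ is $2n+4\sqrt n+\Theta(n^{1/4})$. In particular, for all sufficiently large $n$, no PC encoding of $\amo_n$ of minimum size is a 2-CNF formula.
\end{corollary}

By a \emph{class} we mean either all formulas or all 2-CNF formulas. A weak encoding is \emph{optimal} in a class if it has the fewest clauses among the weak encodings with the same inputs in that class and, subject to this, the fewest occurrences of literals. The next notion comes from~\cite{KSV}.

\begin{definition}
A weak encoding is in \emph{regular form} if for every $i$ the literal $\neg x_i$ belongs to exactly two clauses, and these are $\neg x_i\vee a_i$ and $\neg x_i\vee b_i$ for some auxiliary literals $a_i,b_i$.
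\end{definition}

\begin{theorem}\label{thm:regular}
Let $\phi$ be an optimal weak encoding in a class, with $n\ge4$ inputs. Then $\phi$ is in regular form, or the class contains a weak encoding with $n-1$ inputs and at most $|\phi|-3$ clauses.
\end{theorem}

The second alternative is handled by induction on $n$. In the first one, the pairs $\{a_i,b_i\}$ are $n$ edges on the literals of $\ell$ auxiliary variables, so the average degree of a variable is $2n/\ell$. We prove that the encoding has at least $2n+\ell+2n/\ell-8$ clauses. In the 2-CNF case the average degree can be counted twice.

\section{Known and Auxiliary Results}\label{sec:aux}

\subsection{Product and Multipartite Encodings}\label{sec:upper}

\begin{theorem}[Chen~\cite{Chen}, see also~\cite{KSV}]
The function $\amo_n$ has a 2-CNF PC encoding with $2n+4\sqrt n+O(n^{1/4})$ clauses.
\end{theorem}

\begin{theorem}[Krapivin, Przybocki and Subercaseaux~\cite{KPS}]
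The function $\amo_n$ has a PC encoding with $2n+2\sqrt{2n}+O(n^{1/3})$ clauses.
\end{theorem}

Adding the clause $x_1\vee\dots\vee x_n$ turns a PC encoding of $\amo_n$ into a PC encoding of $\exone_n$~\cite{KSV}.

\subsection{Deficiency and Reduced Formulas}

For a formula $F$ and a set of variables $Y$, the \emph{maximum deficiency relative to $Y$} is
\[
\delta_Y(F)=\max_{S\subseteq F}\bigl(|S|-|\var(S)\cap Y|\bigr).
\]
Note that $0\le\delta_Y(F)\le|F|$. For a set of variables $U$, let $F[U]$ be the set of clauses of $F$ that contain a variable from $U$. An \emph{autarky} on $U$ is an assignment of $U$ that satisfies every clause of $F[U]$.

For $Y\subseteq\var(F)$, we call $F$ \emph{$Y$-reduced} if each literal in $\lit(Y)$ belongs to at least two clauses and no nonempty subset of $Y$ has an autarky. The next two lemmas adapt arguments of Szeider~\cite{Szeider} to a distinguished set $Y$.

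\begin{lemma}\label{lem:reduce}
If $Y\subseteq\var(F)$ and $F$ is not $Y$-reduced, then there is a formula $F'$ with $\var(F')\subseteq\var(F)$ such that
\[
|F'|<|F|,\qquad \exists Y\,F'\equiv\exists Y\,F,\qquad \delta_Y(F')\le\delta_Y(F).
\]
If $F$ is a 2-CNF formula, then $F'$ can be chosen in 2-CNF.
\end{lemma}

\begin{proof}
If a nonempty $U\subseteq Y$ has an autarky, take $F'=F\setminus F[U]$. This covers the case in which some literal of $\lit(Y)$ does not occur in $F$.

Otherwise some $g\in\lit(Y)$ belongs to exactly one clause $C$. Delete $C$, replace each clause $D\ni\neg g$ by $(C\setminus\{g\})\cup(D\setminus\{\neg g\})$, and discard tautologies. This is the Davis--Putnam elimination~\cite{DP} of $\var(g)$. It preserves $\exists Y\,F$, decreases the size, and keeps a 2-CNF formula in 2-CNF. Suppose that $S'\subseteq F'$ contains a new clause. Replace each new clause in $S'$ by a clause $D$ from which it arose, and add $C$. The result is a subset of $F$ with one more clause and one more variable, namely $\var(g)\in Y$. Hence $\delta_Y(F')\le\delta_Y(F)$.
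\end{proof}

\begin{lemma}\label{lem:expand}
If $F$ is $Y$-reduced, then $|F[U]|\ge|U|+2$ for every nonempty $U\subseteq Y$.
\end{lemma}

\begin{proof}
Let $U$ be an inclusion-minimal counterexample. Each variable of $Y$ occurs in at least four clauses, so $|U|\ge2$. Choose $y\in U$ and two clauses $D_1,D_2$ containing the literal $y$. By minimality, each $U'\subseteq U\setminus\{y\}$ satisfies $|F[U']\setminus\{D_1,D_2\}|\ge|U'|$. By Hall's theorem, the variables of $U\setminus\{y\}$ can be matched to distinct clauses of $F[U]\setminus\{D_1,D_2\}$ in which they occur. There are at most $|U|-1$ such clauses, so all of them are matched. Set $y=1$ and let every other variable of $U$ satisfy its clause. This is an autarky on $U$, a contradiction.
\end{proof}

By Lemma~\ref{lem:reduce}, an optimal weak encoding $\phi$ in either class is reduced with respect to its auxiliary variables. Hence
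\begin{equation}\label{eq:hall}
|\phi[U]|\ge|U|\quad\text{for every set $U$ of auxiliary variables.}
\end{equation}

\section{Reducing to Regular Form}\label{sec:regular}

Theorem~\ref{thm:regular} is the counterpart for weak encodings of a result in~\cite{KSV}, and a reduction of this kind for arbitrary encodings underlies the lower bound in~\cite{KPS}. We include a proof to keep the paper self-contained. If $i\ne j$, then changing $x_i$ to $1$ in $\alpha_j$ must falsify a clause. Therefore
\begin{equation}\label{eq:flip}
\text{some clause containing $\neg x_i$ has all its other literals false in $\alpha_j$.}
\end{equation}

\begin{lemma}\label{lem:single}
Let $\phi$ be a weak encoding with $n\ge3$ inputs in which some $\neg x_i$ belongs to at most one clause. Then there is a smaller weak encoding with the same inputs, which is in 2-CNF if $\phi$ is.
\end{lemma}

\begin{proof}
By~\eqref{eq:flip}, there is exactly one clause $C\ni\neg x_i$, and its other literals are false in every $\alpha_j$ with $j\ne i$. Choose $g\in C$ that is true in $\alpha_i$. For $j\neq i$, the literal $x_j$ is false in $\alpha_i$, and $\neg x_j$ is true in $\alpha_k$ for $k\notin\{i,j\}$. Hence $g$ is an auxiliary literal, and it has the same value as $x_i$ in every witness.

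Substitute $x_i$ for $g$ and $\neg x_i$ for $\neg g$, and discard tautologies, which include $C$. The witnesses satisfy the new formula, and each of its models extends to a model of $\phi$. So (W1) and (W2) are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\neg x_i\in C\in\phi$ and choose $g\in C$ that is true in $\alpha_i$. Replacing $C$ by its subclause $\neg x_i\vee g$ preserves all the witnesses and creates no new model. By optimality, $C=\neg x_i\vee g$. Here $g$ is an auxiliary literal or a negative input literal.

By Lemma~\ref{lem:single}, each $\neg x_i$ belongs to at least two clauses. The restriction $\phi(\{\neg x_i\})$ is a weak encoding with $n-1$ inputs. If some $\neg x_i$ belongs to three or more clauses, this restriction gives the second alternative.

So assume that each $\neg x_i$ belongs to exactly two clauses. If $\phi$ contains a clause $\neg x_i\vee\neg x_j$, then $\phi(\{\neg x_i\})$ has at most $|\phi|-2$ clauses and at most one of them contains $\neg x_j$. Lemma~\ref{lem:single} saves one more clause, and again the second alternative holds. If there is no such clause, $\phi$ is in regular form.
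\end{proof}

For $\phi$ in regular form, let $G$ be the graph whose vertices are the auxiliary literals and whose edges are the sets $e_i=\{a_i,b_i\}$. By~\eqref{eq:flip},
\begin{equation}\label{eq:edge}
\text{both literals of $e_i$ are true in $\alpha_j$ if and only if $i=j$.}
\end{equation}
Thus $G$ has $n$ distinct edges, and each joins literals on two different variables. We denote the degree of a literal $u$ in $G$ by $d(u)$, and we call $\alpha_i$ also the witness of $e_i$.

\section{A Lower Bound on Deficiency}\label{sec:def}

We show that each input contributes two units of deficiency. The inputs need to exclude each other only in one direction of an ordering, and only for given values of some additional variables $Z$. This freedom will allow us to delete many clauses of an encoding before applying the bound.

Let $F$ be a formula whose variables lie in three disjoint sets $\{x_1,\dots,x_n\}$, $Y$ and $Z$. For $I\subseteq\{1,\dots,n\}$ and an assignment $\zeta$ of $Z$, let $F_{I,\zeta}$ be the formula on $Y$ obtained by setting $x_i=1$ for $i\in I$, setting $x_i=0$ for $i\notin I$, and applying $\zeta$.

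\begin{proposition}\label{prop:triangular}
Suppose that there are assignments $\zeta_1,\dots,\zeta_n$ of $Z$ such that
\begin{enumerate}[label=(T\arabic*)]
\item $F_{\{j\},\zeta_j}$ is satisfiable for every $j$, and
\item $F_{\{i,j\},\zeta_j}$ is unsatisfiable for all $i<j$.
\end{enumerate}
Then $\delta_Y(F)\ge 2n-|Z|-3$.
\end{proposition}

\begin{proof}
We use induction on $|F|$. We may assume $n\ge2$ and $Y\subseteq\var(F)$. The hypotheses depend only on $\exists Y\,F$, so by Lemma~\ref{lem:reduce} and induction we may also assume that $F$ is $Y$-reduced. Put $\delta=|F|-|Y|$. Since $\delta\le\delta_Y(F)$, it suffices to prove $\delta\ge2n-|Z|-3$.

We have $\delta\ge1$. This follows from Lemma~\ref{lem:expand} if $Y\ne\emptyset$, and otherwise from (T2), which implies $F\ne\emptyset$. This settles $n=2$, so let $n\ge3$. For each $j$, use (T1) to choose a model $\beta_j$ of $F$ that extends $\zeta_j$ and in which $x_j$ is the only true input. By (T2), changing $x_1$ to $1$ in $\beta_j$ falsifies a clause whenever $j>1$. In particular, $\neg x_1$ occurs in $F$.

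In each case below we choose a set of literals $\rho$ that contains $\neg x_1$, mentions no other input, and is true in $\beta_2,\dots,\beta_n$. Let $F'=F(\rho)$, and let $Y'$ and $Z'$ consist of the variables of $Y$ and $Z$ not assigned by $\rho$. Then $F'$ satisfies (T1) and (T2) with inputs $x_2,\dots,x_n$, and $|F'|<|F|$. By induction,
\begin{equation}\label{eq:ind}
\delta_{Y'}(F')\ge 2n-|Z'|-5 .
\end{equation}
Let $S'\subseteq F'$ attain the maximum in $\delta_{Y'}(F')$. For each clause of $S'$ pick one clause of $F$ from which it arose, and let $S$ be the set of the picked clauses. Put $U=Y'\setminus\var(S')$. The set $F\setminus S$ contains $F[U]$ and all the clauses that meet $\rho$. Moreover,
\begin{equation}\label{eq:count}
\delta_{Y'}(F')=|S|-(|Y'|-|U|)=|F|-|Y'|-\bigl(|F\setminus S|-|U|\bigr).
\end{equation}

\smallskip\noindent\textbf{Case 1.} \emph{The literal $\neg x_1$ belongs to at least two clauses.}
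Take $\rho=\{\neg x_1\}$. Then $|F\setminus S|\ge|U|+2$. This is clear if $U=\emptyset$, and it follows from Lemma~\ref{lem:expand} otherwise. By~\eqref{eq:count} we have $\delta_{Y'}(F')\le\delta-2$, and~\eqref{eq:ind} gives the claim.

\smallskip
In the remaining cases $\neg x_1$ belongs to a single clause $C$. The other literals of $C$ are false in $\beta_2,\dots,\beta_n$. Choose $g\in C$ that is true in $\beta_1$. It is not an input literal, because for $j>1$ the literal $x_j$ is false in $\beta_1$ and $\neg x_j$ is true in $\beta_k$ for $k\notin\{1,j\}$. Take $\rho=\{\neg x_1,\neg g\}$.

\smallskip\noindent\textbf{Case 2.} $g\in\lit(Z)$.
Since $C\notin S$, the argument of Case~1 gives $|F\setminus S|\ge|U|+1$. Hence $\delta_{Y'}(F')\le\delta-1$. As $|Z'|=|Z|-1$, the claim follows from~\eqref{eq:ind}.

\smallskip\noindent\textbf{Case 3.} $g\in\lit(Y)$.
Now $|Y'|=|Y|-1$ and $Z'=Z$, so by~\eqref{eq:ind} and~\eqref{eq:count} it suffices to show $|F\setminus S|\ge|U|+3$. Suppose that this fails. As $F$ is $Y$-reduced, there are two clauses $D_1,D_2$ containing $\neg g$. The three distinct clauses $C,D_1,D_2$ lie in $F\setminus S$, so $U\ne\emptyset$. By Lemma~\ref{lem:expand}, we then have $F[U]=F\setminus S$ and $|F[U]|=|U|+2$.

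Lemma~\ref{lem:expand} and Hall's theorem give a matching of the variables of $U$ onto the clauses of $F[U]\setminus\{D_1,D_2\}$. Modify $\beta_2$ so that each variable of $U$ satisfies its matched clause, and set $x_1=1$. The matched clauses, which include $C$, are satisfied. The clauses $D_1,D_2$ are satisfied by $\neg g$. Every other clause contains neither $\neg x_1$ nor a variable of $U$, so it remains satisfied. Thus $F_{\{1,2\},\zeta_2}$ is satisfiable, contrary to (T2).
\end{proof}

A weak encoding satisfies (T1) and (T2) with $Z=\emptyset$, so
\begin{equation}\label{eq:base}
\W_2(n)\ge\W(n)\ge2n-3 .
\end{equation}
For encodings in regular form we use the proposition in the following way.

\begin{lemma}\label{lem:delete}
Let $\phi$ be an optimal weak encoding in either class. Assume that it is in regular form and has $\ell$ auxiliary variables. Let $Z$ be a set of two auxiliary variables, and let $B\subseteq\phi$ be a set of clauses of the form $\neg x_i\vee g$ with $g\in\lit(Z)$. Suppose that the inputs can be numbered so that for all $i<j$ there is no assignment $\gamma$ with the following property:
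\begin{itemize}
\item[$(*)$] $\gamma$ is a model of $\phi\setminus B$, its true inputs are exactly $x_i$ and $x_j$, and it agrees with $\alpha_j$ on $Z$.
\end{itemize}
Then $|\phi|\ge2n+\ell+|B|-7$.
\end{lemma}

\begin{proof}
Let $F=\phi\setminus B$ and let $Y$ be the set of auxiliary variables outside $Z$. The restrictions $\zeta_j$ of the witnesses to $Z$ satisfy (T1) and (T2), so $\delta_Y(F)\ge2n-5$.

No clause of $B$ contains a variable of $Y$. Hence~\eqref{eq:hall} gives $|F[U]|\ge|U|$ for all $U\subseteq Y$. For $S\subseteq F$ and $U=Y\setminus\var(S)$, we obtain
\[
|S|-|\var(S)\cap Y|\le|F|-|F[U]|-|Y|+|U|\le|F|-|Y| .
\]
Therefore $2n-5\le|F|-|Y|=|\phi|-|B|-\ell+2$.
\end{proof}

\section{A Lower Bound for General Encodings}\label{sec:general}

In this section $\phi$ is an optimal weak encoding in regular form with $\ell$ auxiliary variables. Both literals of a variable may have positive degree in $G$, and the next lemma is designed to account for both.

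\begin{lemma}\label{lem:stars}
If $\{u,v\}$ is an edge of $G$, then $|\phi|\ge2n+\ell+d(u)+d(\neg v)-8$.
\end{lemma}

\begin{proof}
Let $Z=\{\var(u),\var(v)\}$ and $B=B_1\cup B_2$, where
\[
B_1=\{\neg x_i\vee\neg v\mid \neg v\in e_i\},\qquad
B_2=\{\neg x_i\vee u\mid u\in e_i,\ e_i\ne\{u,v\}\}.
\]
Then $|B|=d(\neg v)+d(u)-1$. Number the inputs so that those not occurring in $B$ come first, those occurring only in $B_1$ come next, and those occurring in $B_2$ come last.

If $x_j$ occurs in $B_1$, then $\neg v$ is true in $\alpha_j$. If $x_j$ occurs in $B_2$, then $u$ is true in $\alpha_j$, and by~\eqref{eq:edge} so is $\neg v$. Consequently, whenever $i\le j$ and $\neg x_i\vee g$ is in $B$, the literal $g$ is true in $\alpha_j$. An assignment $\gamma$ with property $(*)$ would therefore satisfy all of $B$. It would be a model of $\phi\wedge x_i\wedge x_j$, contrary to (W2). So Lemma~\ref{lem:delete} applies.
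\end{proof}

\begin{proposition}\label{prop:general}
We have $|\phi|\ge2n+\ell+2n/\ell-8\ge2n+2\sqrt{2n}-8$.
\end{proposition}

\begin{proof}
For a literal $u$ put $D(u)=d(u)+d(\neg u)$. The sum of $D(y)$ over the $\ell$ auxiliary variables $y$ is $2n$. By the Cauchy--Schwarz inequality,
\[
\sum_{\{u,v\}\in E(G)}\bigl(D(u)+D(v)\bigr)=\sum_y D(y)^2\ge\frac{4n^2}{\ell}.
\]
Hence some edge $\{u,v\}$ satisfies $D(u)+D(v)\ge4n/\ell$. Apply Lemma~\ref{lem:stars} to this edge in both orientations and take the average. This gives
\[
|\phi|\ge2n+\ell+\tfrac12\bigl(D(u)+D(v)\bigr)-8\ge2n+\ell+2n/\ell-8 .
\]
Finally, $\ell+2n/\ell\ge2\sqrt{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $f(n)=2n+2\sqrt{2n}-8$. For $n\le3$ we have $f(n)\le2n-3$, and~\eqref{eq:base} applies. For $n\ge4$, Theorem~\ref{thm:regular} and Proposition~\ref{prop:general} give
\[
\W(n)\ge\min\{f(n),\,\W(n-1)+3\}.
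\]
Since $f(n)\le f(n-1)+3$ for $n\ge4$, the bound follows by induction.
\end{proof}

\section{A Lower Bound for 2-CNF Encodings}\label{sec:two}

In this section $\phi$ is a weak encoding that is optimal among 2-CNF formulas, is in regular form, and has $n\ge4$ inputs and $\ell$ auxiliary variables. We use the standard fact that the coordinatewise majority of three models of a 2-CNF formula is again a model. The first lemma appears in~\cite{KSV} with a different proof.

\begin{lemma}\label{lem:positive}
No input occurs positively in $\phi$.
\end{lemma}

\begin{proof}
Let $\phi'$ consist of the clauses of $\phi$ without a positive input literal. It satisfies (W1). Suppose that $\gamma$ is a model of $\phi'\wedge x_i\wedge x_j$ with $i\ne j$. The majority $\mu$ of $\gamma,\alpha_i,\alpha_j$ is a model of the same formula, and it satisfies all the clauses containing $x_i$ or $x_j$. A clause of $\phi$ containing $x_k$ with $k\notin\{i,j\}$ has a second literal, which is true in both $\alpha_i$ and $\alpha_j$, and hence in $\mu$. So $\mu$ is a model of $\phi\wedge x_i\wedge x_j$, which is impossible. Thus $\phi'$ satisfies (W2), and $\phi'=\phi$ by optimality.
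\end{proof}

Hence $\phi$ consists of the $2n$ clauses $\neg x_i\vee a_i$ and $\neg x_i\vee b_i$ together with a formula $\psi$ on the auxiliary variables. Put $r=|\psi|=|\phi|-2n$.

\begin{lemma}\label{lem:exclusive}
Two distinct literals with a common neighbour in $G$ are never both true in a model of $\psi$.
\end{lemma}

\begin{proof}
Let $e_i=\{v,w\}$ and $e_j=\{v,w'\}$ with $i\ne j$, and suppose that $\gamma$ is a model of $\psi\wedge w\wedge w'$. On the auxiliary variables, the majority of $\gamma,\alpha_i,\alpha_j$ satisfies $\psi\wedge v\wedge w\wedge w'$. Setting $x_i=x_j=1$ and the other inputs to $0$ extends it to a model of $\phi$, contrary to (W2).
\end{proof}

This lets us count the degrees of both ends of an edge.

\begin{lemma}\label{lem:twostars}
If $\{u,v\}$ is an edge of $G$, then $r\ge\ell+d(u)+d(v)-8$.
\end{lemma}

\begin{proof}
Let $Z=\{\var(u),\var(v)\}$ and $B=B_1\cup B_2$, where
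\[
B_1=\{\neg x_i\vee v\mid v\in e_i,\ u\notin e_i\},\qquad
B_2=\{\neg x_i\vee u\mid u\in e_i\}.
\]
Then $|B|=d(u)+d(v)-1$, and each input occurs in at most one clause of $B$. Number first the inputs not occurring in $B$, then those in $B_1$, and then those in $B_2$.

Let $i<j$ and suppose that $\gamma$ has property $(*)$. Then $\gamma$ satisfies $\psi$ and both literals of $e_j$. By (W2) it falsifies a clause of $B$. This clause must be $\neg x_i\vee g$, where $e_i=\{g,w\}$ and $g\notin e_j$. The numbering leaves only one possibility: the clause is in $B_1$ and $x_j$ occurs in $B_2$. So $g=v$, $w\ne u$, and $u\in e_j$.

The clause $\neg x_i\vee w$ is not in $B$, so $w$ is true in $\gamma$. Thus two distinct neighbours $u,w$ of $v$ are true in $\gamma$, contrary to Lemma~\ref{lem:exclusive}. Lemma~\ref{lem:delete} now gives the bound.
\end{proof}

Let $H$ be the subgraph of $G$ induced by the $\ell$ auxiliary literals that are false in $\alpha_1$. Denote its number of edges by $m$ and its degrees by $h(w)$. By~\eqref{eq:edge}, only one edge of $G$ has both ends true in $\alpha_1$. By Lemma~\ref{lem:exclusive}, each false literal has at most one true neighbour. Hence
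\begin{equation}\label{eq:m}
n-\ell-1\le m\le n .
\end{equation}
If $m>0$, averaging Lemma~\ref{lem:twostars} over the edges of $H$ gives
\begin{equation}\label{eq:average}
r+8\ge\ell+\frac1m\sum_{w\in V(H)}h(w)^2 .
\end{equation}

\begin{proposition}\label{prop:second}
We have $r\ge4\sqrt{n-1}-12$.
\end{proposition}

\begin{proof}
By~\eqref{eq:average} and the Cauchy--Schwarz inequality, $r+8\ge\ell+4m/\ell$. By Lemma~\ref{lem:twostars}, this holds for $m=0$ as well. Using~\eqref{eq:m}, we get $r+12\ge\ell+4(n-1)/\ell\ge4\sqrt{n-1}$.
\end{proof}

To obtain the third term, we show that near equality forces almost all auxiliary variables to have large degree. The few remaining variables then cannot distinguish the others at the cost of two clauses each.

\begin{proposition}\label{prop:third}
If $n$ is sufficiently large, then $r>4\sqrt n+\frac1{300}n^{1/4}$.
\end{proposition}

\begin{proof}
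Let $\eta=n^{1/4}/300$ and suppose that $r\le4\sqrt n+\eta$. By Lemma~\ref{lem:twostars} we have $\ell=O(\sqrt n)$, so $\sqrt m=\sqrt n-O(1)$ by~\eqref{eq:m}. Put $\bar h=2m/\ell$ and $\Sigma=\sum_{w\in V(H)}(h(w)-\bar h)^2$. The right-hand side of~\eqref{eq:average} equals
\[
\ell+2\bar h+\frac{\Sigma}{m}=4\sqrt m+\Bigl(\sqrt\ell-\sqrt{2\bar h}\Bigr)^2+\frac{\Sigma}{m}.
\]
So the last two terms sum to at most $\eta+O(1)$. It follows that
\[
\ell=(2+o(1))\sqrt n,\qquad \bar h=(1+o(1))\sqrt n,\qquad \Sigma\le(1+o(1))\,\eta n .
\]
Call a vertex $w$ of $H$ \emph{heavy} if $h(w)\ge\frac34\sqrt n$, and \emph{light} otherwise. Let $L$ be the set of variables of the light vertices, and put $k=|L|$. Each light vertex contributes at least $(\frac1{16}-o(1))n$ to $\Sigma$, so $k\le17\eta$ for large $n$. In particular, heavy vertices exist and each has at least two heavy neighbours.

By Lemma~\ref{lem:exclusive}, the literals true in a model of $\psi$ have pairwise disjoint neighbourhoods. Since $\frac94\sqrt n>\ell$,
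\begin{equation}\label{eq:three}
\text{no model of $\psi$ makes three heavy literals true.}
\end{equation}

\smallskip\noindent\textbf{Claim 1.} \emph{If $w$ is heavy, each clause of $\psi$ containing $\neg w$ has the form $\neg w\vee z$, where $z\in\lit(L)$ or $\neg z$ is heavy.}

The clause is not a unit clause, because $w$ is true in some witness. Every auxiliary variable outside $L$ has a heavy literal, so it remains to exclude that $z$ itself is heavy. In that case choose a heavy neighbour $v\ne z$ of $w$. The witness of $\{v,w\}$ makes $v,w,z$ true, contrary to~\eqref{eq:three}. This proves Claim~1.

\smallskip
For a heavy $w$, let $P(w)=\{z\in\lit(L)\mid(\neg w\vee z)\in\psi\}$.

\smallskip\noindent\textbf{Claim 2.} \emph{If $w\ne w'$ are heavy neighbours of a heavy vertex $v$ and $P(w)=P(w')$, then $\psi$ contains $\neg w\vee\neg w'$.}

Let $\alpha$ be the witness of $\{v,w\}$. By Lemma~\ref{lem:exclusive}, $w'$ is false in $\alpha$, and making it true falsifies a clause $\neg w'\vee z$ of $\psi$. Thus $z$ is false in $\alpha$. All the literals of $P(w')=P(w)$ are true in $\alpha$, so $\neg z$ is heavy by Claim~1. By~\eqref{eq:three}, $\neg z\in\{v,w\}$. The witness of $\{v,w'\}$ falsifies $\neg w'\vee\neg v$, so $z=\neg w$. This proves Claim~2.

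\smallskip
Now distribute the clauses of $\psi$ among the heavy vertices. Give each clause $\neg w\vee z$ with $z\in P(w)$ to $w$. Split each clause $\neg w\vee\neg w'$ with both $w$ and $w'$ heavy equally between them.

Let $v$ be heavy. By Claim~2, a heavy neighbour $w$ of $v$ receives less than $3$ only if $|P(w)|\le2$ and at most six heavy neighbours of $v$ have this set $P(w)$. The set $\lit(L)$ has $2k^2+k+1$ subsets of size at most two. Hence at most $6(2k^2+k+1)$ heavy neighbours of $v$ receive less than $3$.

Finally, take two adjacent heavy vertices. They are both true in a witness, so their neighbourhoods are disjoint and together contain at least $\frac32\sqrt n-k$ heavy vertices. Since $24k^2\le24\cdot(17/300)^2\sqrt n<0.08\sqrt n$, we obtain for large $n$
\[
r\ge3\Bigl(\tfrac32\sqrt n-k-12(2k^2+k+1)\Bigr)>4.2\sqrt n .
\]
This contradicts $r\le4\sqrt n+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
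Let $f_2(n)=2n+4\sqrt n-13$. For $n\le6$ we have $f_2(n)\le2n-3$, and~\eqref{eq:base} applies. For $n\ge7$ we have $4\sqrt n-4\sqrt{n-1}\le1$. So Theorem~\ref{thm:regular} and Proposition~\ref{prop:second} give
\[
\W_2(n)\ge\min\{f_2(n),\,\W_2(n-1)+3\},
\]
and also $f_2(n)\le f_2(n-1)+3$. Part~2 follows by induction.

Let $f_3(n)=2n+4\sqrt n+n^{1/4}/300$. Choose $n_0\ge4$ so that for all $n>n_0$, Proposition~\ref{prop:third} applies and $f_3(n)\le f_3(n-1)+3$. Put $c=f_3(n_0)$. The bound $\W_2(n)\ge f_3(n)-c$ is trivial for $n\le n_0$, and the same induction extends it to all $n$.
\end{proof}

\section{Further Research}\label{sec:further}

We have not determined the third-order term for general encodings. Without propagation completeness, the upper bound on it can be lowered using another result of~\cite{KPS}: the constraint ``at most two'' on $t$ variables has an encoding with $2t+O(\sqrt{t\log^3t})$ clauses. Identify the inputs with distinct edges of a complete graph on $t=\lceil\sqrt{2n}\rceil+1$ vertices, let each edge imply its two ends, and allow at most two true vertices. This gives
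\[
-8\le\W(n)-2n-2\sqrt{2n}\le O(n^{1/4}\log^{3/2}n).
\]

\begin{question}
Is $\W(n)\ge2n+2\sqrt{2n}+\Omega(n^{1/4})$?
\end{question}

The proof of Proposition~\ref{prop:third} does not carry over, because Lemma~\ref{lem:exclusive} can fail when wider clauses are allowed. In the 2-CNF case we made no attempt to optimize the constant $1/300$. The product encoding suggests its true value.

\begin{question}
Is $\W_2(n)=2n+4\sqrt n+(8+o(1))\,n^{1/4}$?
\end{question}

\section{Conclusion}\label{sec:conclusion}

The smallest CNF encodings of $\amo_n$ and $\exone_n$ have $2n+(2\sqrt2+o(1))\sqrt n$ clauses, and requiring propagation completeness changes neither of these two terms. Requiring clauses of width two does change the second term: the smallest 2-CNF encodings of $\amo_n$ have $2n+4\sqrt n+\Theta(n^{1/4})$ clauses. In this sense the multipartite encoding is optimal among all formulas, and the product encoding is optimal among 2-CNF formulas.

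\end{document}
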